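\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cf}{\mathcal{C}^{\dagger}_{\infty}}
\def\Diff{\operatorname{Diff}}
\def\Aut{\operatorname{Aut}}

\begin{document}
\title[The smooth fine curve graph]{On the automorphisms of the smooth fine curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Roux and Wolff showed that a homeomorphism of a surface can permute the smooth curves without being a diffeomorphism. We describe all such homeomorphisms: they are precisely those which, together with their inverses, restrict to a smooth immersion on every smooth curve. For each finite $m$, such a map is a $C^m$ diffeomorphism off a closed set that meets every smooth closed curve in finitely many points. This fails for $m=\infty$.

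Combined with a theorem of Booth, this determines the automorphism group of the smooth fine curve graph of a closed orientable surface of genus at least two. We also show that the diffeomorphisms are exactly the automorphisms that respect the $C^\infty$ topology on the set of vertices.
\end{abstract}

\maketitle

\section{Introduction}

Graphs of curves have recently become a tool for studying groups of homeomorphisms and diffeomorphisms of surfaces. Given a closed orientable surface $S$ of genus at least two, Bowden-Hensel-Webb \cite{BHW} introduced the {\em smooth fine curve graph} $\Cf(S)$. Its vertices are the essential smooth simple closed curves on $S$, not taken up to isotopy, and its edges join disjoint curves. They proved that this graph is hyperbolic, and used it to construct unbounded quasi-morphisms on $\Diff_0(S)$.

A basic problem about a graph of this kind is to find its symmetries. If all topological curves are allowed as vertices, Long-Margalit-Pham-Verberne-Yao \cite{LMPVY} showed that the automorphism group is the homeomorphism group of $S$. If the vertices are quasicircles, Booth-Nolte-Verberne \cite{BNV} showed that the automorphisms which coarsely respect the quality of the quasicircles are the quasiconformal homeomorphisms.

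For $\Cf(S)$ itself, one would expect the answer to be $\Diff(S)$. However, Le Roux-Wolff \cite{LRW} discovered that there are further automorphisms. The model example is
\begin{equation}\label{eq:model}
(x,y)\mapsto \bigl(x,\,x\,h(y/x)\bigr),
\end{equation}
where $h$ is a non-trivial compactly supported diffeomorphism of $\R$. This map preserves smooth curves but is not differentiable at the origin. Subsequently, Booth \cite{Booth1} proved that every automorphism of $\Cf(S)$ is induced by a homeomorphism, and in \cite{Booth2} she characterised the homeomorphisms that preserve $C^1$ curves, in terms of their action on tangent lines. This leaves open the problem of describing the homeomorphisms that preserve smooth curves; see also the introduction of \cite{BNV}. To our knowledge, it was not known whether such a map has to be a local $C^1$ diffeomorphism anywhere.

\subsection{Homeomorphisms that preserve smooth curves} Throughout, surfaces are smooth and without boundary, and a {\em smooth curve} is a one-dimensional $C^\infty$ submanifold, not necessarily closed. In particular, a smooth curve is a subset and carries no parametrisation.

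The map \eqref{eq:model} becomes smooth after the substitution $y=xz$, that is, after blowing up the origin. Our main result says that something similar happens in general. Call a map $g$ between surfaces {\em blow-smooth} if the following holds. For every smooth curve $C$, every chart $(x,y)$ centred at a point of $C$ in which $C=\{y=0\}$, and every $m\ge1$, there is $N\ge 1$ such that
\[(x,z)\mapsto g(x,x^Nz)\]
is $C^m$ near $(0,0)$ and has non-zero $x$-derivative at that point. We will prove:

\begin{theorem}\label{thm:main}
Let $f:S\to S'$ be a homeomorphism between surfaces. The following are equivalent:
\begin{enumerate}
\item $f$ and $f^{-1}$ take smooth curves to smooth curves.
\item $f$ and $f^{-1}$ restrict to a smooth immersion on every smooth curve.
\item $f$ and $f^{-1}$ are blow-smooth.
\end{enumerate}
\end{theorem}

When these conditions hold, we say that $f$ {\em preserves smooth curves}. The main implication is $(1)\Rightarrow(2)$: the images of the curves, as sets, force $f$ to respect their smooth parametrisations. Note that Boman's theorem \cite{Boman}, that a map which is smooth along all smooth paths is smooth, does not apply to (2), as it also requires paths with vanishing velocity. Condition (3) may be compared with the theorem of Bierstone-Milman \cite{BM} on arc-analytic functions.

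Next, we describe how far such a map can be from a diffeomorphism. For $m\ge 1$, let $\Sigma_m(f)$ be the closed set of points near which $f$ is not a $C^m$ diffeomorphism.

\begin{theorem}\label{thm:singular}
Suppose $f$ preserves smooth curves, and let $m\geq 1$ be finite. Then $\Sigma_m(f)$ meets every compact piece of a smooth curve in a finite set. In particular, $\Sigma_m(f)$ is nowhere dense and has measure zero.
\end{theorem}

The finiteness of $m$ cannot be dropped:

\begin{theorem}\label{thm:example}
There is a homeomorphism of $\R^2$, supported in the closed unit disk, that preserves smooth curves and is not $C^\infty$ on any non-empty open subset of the disk.
\end{theorem}

\subsection{The automorphism group} We now return to $\Cf(S)$. Its vertex set carries the $C^\infty$ topology, in which a basic neighbourhood of a curve consists of the graphs of the $C^N$-small smooth sections of its normal bundle.

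\begin{theorem}\label{thm:graph}
Let $S$ be a closed orientable surface of genus at least two.
\begin{enumerate}
\item $\Aut(\Cf(S))$ is naturally isomorphic to the group of homeomorphisms $f$ of $S$ such that $f$ and $f^{-1}$ restrict to a smooth immersion on every smooth curve.
\item An automorphism of $\Cf(S)$ is induced by a diffeomorphism if and only if it is a homeomorphism of the vertex set in the $C^\infty$ topology.
\end{enumerate}
\end{theorem}

Part (2) is a smooth counterpart of the theorem of Booth-Nolte-Verberne mentioned above. The proof of Theorem \ref{thm:graph} uses the result of \cite{Booth1}, which we recall in Section \ref{sec:singular}. The other three theorems depend only on classical facts from analysis.

\begin{remark}
The proof of Theorem \ref{thm:main} combines two old ideas. The first is to assemble infinitely many disjointly supported perturbations into a single smooth curve, as in Boman's work \cite{Boman}; this yields uniform estimates near every point of a curve. The second, from web geometry \cite{BB}, is that three families of parallel lines determine midpoints; this shows that $f$ is almost linear in the direction transverse to the curve. We then recover the parameter $x$ along the curve as the quotient of the heights of the graphs $y=\varepsilon x$ and $y=\varepsilon$, whose images are known to be smooth.
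\end{remark}

The paper is organised as follows. Section \ref{sec:calc} collects four lemmas from calculus. In Section \ref{sec:germs} we set up local coordinates and obtain the uniform estimates. Section \ref{sec:linear} contains the midpoint argument, and in Section \ref{sec:along} we deduce the implication $(1)\Rightarrow(2)$ of Theorem \ref{thm:main}. The remaining proofs are in Section \ref{sec:singular}, which ends with some questions.

\section{Lemmas from calculus}\label{sec:calc}

We write $\|h\|_m=\max_{j\le m}\sup|h^{(j)}|$. The first lemma is the usual interpolation inequality, which follows from Taylor's formula on subintervals of length $\lambda$.

\begin{lemma}\label{lem:interp}
Let $h$ be $C^m$ on an interval $J$, and let $0<\lambda\le |J|$. Then, for $0\le j\le m$,
\[\sup|h^{(j)}|\le C_m\bigl(\lambda^{-j}\sup|h|+\lambda^{m-j}\sup|h^{(m)}|\bigr).\]
\end{lemma}

The second is Glaeser's inequality \cite{Glaeser}.

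\begin{lemma}\label{lem:glaeser}
If $G:\R\to[0,\infty)$ is $C^2$ and $|G''|\le2$, then $|G'|\le2\sqrt G$. In particular, $\sqrt G$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
We have $0\le G(X)+G'(X)s+s^2$ for all $s$; take the discriminant.
\end{proof}

The third is a quantitative form of the classical fact that a function which almost preserves midpoints is differentiable; compare \cite{Carleson}.

\begin{lemma}\label{lem:midpoint}
Let $g:[-a,a]\to\R$ be continuous and strictly increasing, with $g(0)=0$, and put $D=g(a)-g(-a)$. Suppose that $\kappa\sqrt D\le1/100$, and that
\[|g(c+\eta)-2g(c)+g(c-\eta)|\le\kappa\,\bigl(g(c+\eta)-g(c-\eta)\bigr)^{3/2}\]
whenever $\eta>0$ and $c\pm\eta\in[-a,a]$. Then there is $b\in[D/3a,\,D/a]$ such that
\[|g(c)-bc|\le C\kappa\,(b|c|)^{3/2}\qquad\text{for all } |c|\le a,\]
where $C$ is a universal constant.
\end{lemma}

\begin{proof}
Let $J$ be a subinterval over which $g$ increases by $\Delta$. Over each half of $J$, it increases by at most $3\Delta/4$. Hence the piecewise affine interpolations of $g$ on the $n$-th and $(n+1)$-st dyadic subdivisions of $J$ differ by at most $\frac\kappa2((3/4)^n\Delta)^{3/2}$. Summing over $n$, we see that $g$ is within $2\kappa\Delta^{3/2}$ of its affine interpolation on $J$.

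Apply this to $J=[-a_n,a_n]$, where $a_n=2^{-n}a$. Let $D_n$ be the corresponding increment, and put $b_n=D_n/2a_n$. We obtain
\[|g(c)-b_nc|\le4\kappa D_n^{3/2}\quad\text{for }|c|\le a_n,\qquad\text{and}\qquad |b_{n+1}/b_n-1|\le8\kappa\sqrt{D_n}.\]
It follows that $D_{n+1}\le0.54\,D_n$, and so $\sum_n8\kappa\sqrt{D_n}<1/3$. Therefore every $b_n$ lies in $[\frac23b_0,\frac32b_0]$, and $b_n$ converges to a number $b$ with $|b-b_n|\le C\kappa b\sqrt{D_n}$. Given $c\ne 0$, choose $n$ with $a_{n+1}<|c|\le a_n$. Then $D_n\le Cb|c|$, and the result follows.
\end{proof}

Finally, we need to pass from derivatives along lines to partial derivatives, as in \cite{Boman}.

\begin{lemma}\label{lem:lines}
Let $u$ be continuous on an open rectangle, and let $0<\delta\le1$. Suppose that for every affine function $\ell$ with $|\ell'|\le\delta$, the function $x\mapsto u(x,\ell(x))$ is smooth and has $\|\cdot\|_{m+1}\le M$ where it is defined. Then $u$ is $C^m$, and its partial derivatives of order at most $m$ are bounded by $C_mM\delta^{-m}$.
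\end{lemma}

\begin{proof}
Let $l\le m+1$ and $|s|\le\delta$. By Fubini's theorem, the distribution $(\partial_x+s\partial_y)^lu$ is a function bounded by $M$. It is also a polynomial in $s$, with coefficients $\binom li\partial_x^{l-i}\partial_y^iu$. Lagrange interpolation at $l+1$ equally spaced values of $s$ shows that these coefficients are bounded by $C_mM\delta^{-l}$. Thus $u\in W^{m+1,\infty}\subset C^m$.
\end{proof}

\section{Germs, transforms, and uniform estimates}\label{sec:germs}

In Sections \ref{sec:germs}--\ref{sec:along} we assume that $f$ satisfies condition (1) of Theorem \ref{thm:main}. We fix a smooth curve $C$ and a point on it.

\subsection{Coordinates} Choose charts $(x,y)$ and $(X,Y)$, centred at the point and at its image, in which $C$ and $f(C)$ are the horizontal axes. Restrict $f$ to a small open square $U$ centred at the origin, with $f(U)\subset(-\frac12,\frac12)^2$, and write
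\[f(x,0)=(\varphi(x),0),\qquad\psi=\varphi^{-1}.\]
After reflecting the coordinates, we may assume that $\varphi$ is increasing and that $f$ sends the upper and lower halves of $U$ into the upper and lower half-planes, respectively. The germ of $f^{-1}$ has the same properties, so every statement below applies to it as well.

For $x_0\neq0$ we always write $t=|x_0|$, and we set
\[I(x_0)=[x_0-t/2,\,x_0+t/2].\]
Fix a smooth function $\chi:\R\to[0,1]$ that is supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$, and put $\chi_{x_0}(x)=\chi((x-x_0)/t)$. The phrase ``for small $t$'' refers to a threshold that may depend on $f$ and on the exponents chosen so far.

\subsection{Transforms} Let $h$ be a smooth function supported in $I(x_0)$, where $t$ and $\|h\|_0$ are small.

\begin{definition}[Transform]
If $f$ maps the graph of $h$ in $U$ onto the graph of a smooth function, we extend that function by zero to $\R$, denote it by $Th$, and call it the {\em transform} of $h$.
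\end{definition}

Suppose $Th$ is defined. Then the abscissa of $f(x,h(x))$ is an increasing function of $x$, as it is injective and equals $\varphi(x)$ outside $I(x_0)$. In particular, $Th$ is supported in $\varphi(I(x_0))$. Moreover, the graph of $h$ cuts $U$ into two connected pieces, whose images avoid the graph of $Th$. Looking near the axis outside $I(x_0)$, we find:

\medskip
\noindent{\bf Order property.} A point $z\in U$ lies above, on, or below the graph of $h$ exactly when $f(z)$ lies above, on, or below the graph of $Th$. In particular, $h_1\le h_2$ implies $Th_1\le Th_2$ on all of $\R$.

\subsection{Uniform estimates} The following lemma is the source of all our estimates.

\begin{lemma}\label{lem:hump}
For all $m,k\ge0$ there is $N$ with the following property. If $t\le1/N$, and $h$ is smooth and supported in $I(x_0)$ with $\|h\|_N\le t^N$, then $Th$ is defined and
\[|(Th)^{(j)}(X)|\le|X|^k\qquad\text{for all $X$ and all } j\le m.\]
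\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(x_N,h_N)$ for every $N$. Pass to a subsequence along which the intervals $I(x_N)$ are pairwise disjoint and $h=\sum h_N$ has its graph in $U$. The sum converges in every $C^j$ norm, so the graph of $h$ is a smooth curve.

The image of this graph is a smooth curve that meets the axis in points accumulating at the origin. Hence, near the origin, it is the graph of a smooth function $H$. By Rolle's theorem all derivatives of $H$ vanish at $0$, so $|H^{(j)}(X)|\le|X|^k$ for $j\le m$ and $X$ close to $0$.

For large $N$, the graph of $h$ over $I(x_N)$ is sent to the graph of $H$ over $\varphi(I(x_N))$, and $H$ vanishes just outside the latter interval. Thus $Th_N$ is defined, and equals $H$ on that interval and $0$ elsewhere. This contradicts the choice of $h_N$.
\end{proof}

Applying Lemma \ref{lem:hump} to $h=y\chi_x$, we get:

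\begin{lemma}\label{lem:horn}
For every $k$ there is $N$ such that, if $0<|x|\le1/N$ and $|y|\le|x|^N$, then $(X,Y)=f(x,y)$ satisfies $|Y|\le|X|^k$.
\end{lemma}

We will also use this lemma for $f^{-1}$, in the following form. For every $k$ there is $N'$ such that, for $(x,y)$ close to the origin and $(X,Y)=f(x,y)$ with $X\ne0$,
\begin{equation}\label{eq:lower}
|y|>|x|^k\quad\Longrightarrow\quad|Y|>|X|^{N'}.
\end{equation}

\begin{lemma}\label{lem:poly}
There is an integer $K\geq 1$ such that $|x|^K\le|\varphi(x)|\le|x|^{1/K}$ for $x$ close to $0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the upper bound. Take $N$ from Lemma \ref{lem:hump} with $m=1$ and $k=0$, and let
\[h(x)=t^{4N}\chi_{x_0}(x)\sin(x/t^2).\]
For small $t$ we have $\|h\|_N\le t^N$, and so $|(Th)'|\le1$. The graph of $h$ contains at least $1/(20t)$ disjoint arcs that climb from height $0$ to height $t^{4N}$. By \eqref{eq:lower} with $k=4N+1$, the image of each of them climbs by at least $|\varphi(x_0/2)|^{N'}$, and hence has at least this width. The widths add up to at most $1$. Therefore $|\varphi(x_0/2)|^{N'}\le20t$, which gives the bound.
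\end{proof}

In particular, for small $t$,
\begin{equation}\label{eq:scale}
t^{2K}\le|X|\le t^{1/(2K)}\qquad\text{for all }X\in\varphi(I(x_0)).
\end{equation}
This allows us to restate Lemma \ref{lem:hump} purely in terms of $t$.

\begin{corollary}\label{cor:control}
For all $m,k\ge0$ there is $N$ such that, for $t\le1/N$, the transform $Th$ is defined and satisfies $\|Th\|_m\le t^k$ in each of the following cases:
\begin{enumerate}
\item $h$ is smooth, supported in $I(x_0)$, and $\|h\|_N\le t^N$;
\item $h=\chi_{x_0}\ell$, where $\ell$ is affine and $|\ell(x_0)|,|\ell'|\le t^N$.
\end{enumerate}
\end{corollary}

Here (2) follows from (1) after increasing $N$, since differentiating $\chi_{x_0}$ only costs powers of $t$. The last estimate of this section says that $f$ cannot flatten slopes too much.

\begin{lemma}\label{lem:slope}
For every $k$ there is $q\geq 1$ such that the following holds for small $t$. Let $h$ be supported in $I(x_0)$, with transform $H$. Let $x\in I(x_0)$, and write $f(x,h(x))=(X,H(X))$. If $|H(X)|<t^q$ and $|H'(X)|<t^q$, then $|h'(x)|\le t^k$.
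\end{lemma}

\begin{proof}
Take $N$ from Corollary \ref{cor:control} applied to $f^{-1}$, with $m=1$ and exponent $2Kk$, and put $q=2KN$. For $X'$ close to $X$, let $\ell$ be the affine function that agrees with $H$ at $X$ and at $X'$. By \eqref{eq:scale}, we have $|\ell(X)|,|\ell'|\le t^q\le|X|^N$. So the preimage of the graph of $\chi_X\ell$ is a graph with slope at most $|X|^{2Kk}\le t^k$ in absolute value. It contains the preimages of $(X,H(X))$ and $(X',H(X'))$, and thus the chord of the graph of $h$ between these two points obeys the same bound. Now let $X'\to X$.
\end{proof}

\section{Linearity in the transverse direction}\label{sec:linear}

In this section we show that $f$ acts on small graphs almost linearly, by rescaling heights and applying $\varphi$ to the abscissa.

\begin{proposition}\label{prop:linear}
There is a constant $A\geq 1$ and, for every $x_0$ with $0<t=|x_0|\le1/A$, a number $b(x_0)\in[t^A,t^{-A}]$, with the following property. Let $0<\varepsilon\le t^A$, and let $h$ be a $C^1$ function on $I(x_0)$ with $\|h\|_1\le\varepsilon$. Then some point of the graph of $h$ is sent by $f$ to a point $(\varphi(x_0),Y)$ with
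\[|Y-b(x_0)h(x_0)|\le t^{-A}\varepsilon^{3/2}.\]
\end{proposition}

\begin{proof}
We choose three exponents, in this order:
\begin{itemize}
\item $n$ is given by Corollary \ref{cor:control} with $m=2$ and $k=0$;
\item $q$ is given by Lemma \ref{lem:slope} with $k=n+1$;
\item $r\ge n+2$ is given by Corollary \ref{cor:control} with $m=2$ and $k=9q$.
\end{itemize}
From now on $t$ is small. Put
\[\delta=t^n,\qquad\sigma=t^q,\qquad a=t^r,\qquad X_0=\varphi(x_0),\]
and note that $a/\delta\le t/16$. Let $\mathcal R$ be the rectangle $\{|x-x_0|\le t/4,\ |y|\le a\}$. By the transform of a line $y=\ell(x)$ we mean $T(\chi_{x_0}\ell)$; inside $\mathcal R$, the cut-off does not alter the line.

For $|c|\le a$, let $H_c$ be the transform of the horizontal line $y=c$. Then
\begin{equation}\label{eq:horizontal}
\|H_c\|_2\le\sigma^9.
\end{equation}
In particular, every point of $f(\mathcal R)$ has height less than $\sigma$ in absolute value. If $F$ is the transform of a line of slope $\pm\delta$ that meets $\mathcal R$, the choices of $n$ and $q$ give
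\begin{equation}\label{eq:slanted}
\|F\|_2\le1,\qquad\text{and}\qquad|F'|\ge\sigma\ \text{ on the image of the part of the line in }\mathcal R.
\end{equation}
Define $g(c)=H_c(X_0)$ for $|c|\le a$, so that $g(0)=0$.

\medskip
\noindent{\bf Claim 1.} {\em We have $f^{-1}(X_0,g(c))=(x_c,c)$, where $|x_c-x_0|\le|c|/\delta$. The function $g$ is continuous and strictly increasing.}
\medskip

Suppose $c>0$, the case $c<0$ being symmetric. The order property gives $g(c)>0$. The transforms of the two lines $y=\pm\delta(x-x_0)$ vanish at $X_0$, so $(X_0,g(c))$ lies above both. Its preimage has the form $(x,c\chi_{x_0}(x))$, and the order property yields
\[c\,\chi_{x_0}(x)>\delta|x-x_0|\,\chi_{x_0}(x).\]
Hence $|x-x_0|<c/\delta\le t/16$, and in particular $\chi_{x_0}(x)=1$. This proves the first assertion, and a further use of the order property shows that $g$ is strictly increasing.

If $g(-a)\le Y\le g(a)$, then $f^{-1}(X_0,Y)$ lies between the graphs of $\pm a\chi_{x_0}$. It therefore lies on the graph of some $c\chi_{x_0}$, and $Y=g(c)$. So the image of $g$ is an interval, and $g$ is continuous.

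\medskip
\noindent{\bf Claim 2.} {\em The function $g$ satisfies the hypotheses of Lemma \ref{lem:midpoint} with $\kappa=\sigma^{-4}$.}
\medskip

By \eqref{eq:horizontal} we have $D\le2\sigma^9$, so $\kappa\sqrt D\le1/100$ for small $t$. Now let $\eta>0$ with $c\pm\eta\in[-a,a]$, and consider the parallelogram in $\mathcal R$ with vertices
\[P=(x_c,c),\qquad Q_\pm=P+(\eta/\delta,\pm\eta),\qquad P'=P+(2\eta/\delta,0).\]
The lines $PQ_+$ and $Q_-P'$ have slope $\delta$; call their transforms $F_1$ and $F_2$. The lines $PQ_-$ and $Q_+P'$ have slope $-\delta$; call their transforms $E_1$ and $E_2$. Put
\[L=H_c,\qquad G_+=H_{c+\eta}-L,\qquad G_-=L-H_{c-\eta}.\]
By the order property, the four functions $G_+$, $G_-$, $F_1-F_2$ and $E_2-E_1$ are non-negative on $\R$, and so Lemma \ref{lem:glaeser} applies to them.

The abscissae of $f(P)$, $f(Q_\pm)$ and $f(P')$ satisfy $X_0<X_\pm<X'$. Write $\rho=X'-X_0$. The mean value theorem, applied along the four sides of the parallelogram, gives
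\begin{align*}
G_+(X_+)&=\alpha_1(X_+-X_0)=\beta_2(X'-X_+),\\
G_-(X_-)&=\beta_1(X_--X_0)=\alpha_2(X'-X_-).
\end{align*}
Here $\alpha_i$ is a value of $(F_i-L)'$, and $\beta_i$ is a value of $(L-E_i)'$, each taken on the image of the corresponding side. These four numbers are positive, and by \eqref{eq:horizontal} and \eqref{eq:slanted} they lie in $[\sigma/2,2]$. Consequently
\begin{equation}\label{eq:rho}
\rho=G_+(X_+)\Bigl(\frac1{\alpha_1}+\frac1{\beta_2}\Bigr)=G_-(X_-)\Bigl(\frac1{\alpha_2}+\frac1{\beta_1}\Bigr),
\end{equation}
where both brackets lie in $[1,4/\sigma]$. In particular, $G_\pm(X_\pm)\le\rho\le8\sigma^8\le\sigma/16$.

We now compare the two brackets. Since $F_1(X_0)=L(X_0)$ and $F_2(X')=L(X')$, we have $(F_1-F_2)(X')\le2\rho$. Lemma \ref{lem:glaeser} then gives $|(F_1-F_2)'(X')|\le2\sqrt{2\rho}$. As $|(F_i-L)''|\le2$, it follows that
\[|\alpha_1-\alpha_2|\le2\sqrt{2\rho}+4\rho\le7\sqrt\rho.\]
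The same argument for $E_2-E_1$ gives $|\beta_1-\beta_2|\le7\sqrt\rho$. So the brackets in \eqref{eq:rho} differ by at most $56\sigma^{-2}\sqrt\rho$, and
\[|G_+(X_+)-G_-(X_-)|\le56\,\sigma^{-2}\rho^{3/2}.\]
Since $\sqrt{G_\pm}$ is $1$-Lipschitz and $G_\pm(X_\pm)\le\rho$, we also have $|G_\pm(X_\pm)-G_\pm(X_0)|\le3\rho^{3/2}$. Thus
\begin{equation}\label{eq:second}
|g(c+\eta)-2g(c)+g(c-\eta)|=|G_+(X_0)-G_-(X_0)|\le62\,\sigma^{-2}\rho^{3/2}.
\end{equation}

Finally, let $\Delta=g(c+\eta)-g(c-\eta)\ge G_+(X_0)$. Using \eqref{eq:rho} and the Lipschitz bound once more,
\[\rho\le\frac4\sigma\bigl(\sqrt\Delta+\rho\bigr)^2\le\frac{8\Delta}\sigma+\frac{8\rho^2}\sigma\le\frac{8\Delta}\sigma+\frac\rho2.\]
So $\rho\le16\Delta/\sigma$, and the right-hand side of \eqref{eq:second} is at most $\sigma^{-4}\Delta^{3/2}$ for small $t$. This proves Claim 2.

\medskip

Let $b=b(x_0)$ be the number provided by Lemma \ref{lem:midpoint}. Then $b\le D/a\le t^{-r}$. For a lower bound, apply \eqref{eq:lower} with $k=r+1$ to the point $(x_a,a)$, which gives
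\[b\ge D/3a\ge g(a)>|X_0|^{N'}\ge t^{KN'}.\]
Now let $h$ be as in the statement, with $\varepsilon\le a$. The map $c\mapsto x_c$ is continuous, so there is $c\in[-\varepsilon,\varepsilon]$ with $h(x_c)=c$. The point $(x_c,c)$ lies on the graph of $h$, and is sent to $(X_0,g(c))$. By Claim 1 we have $|c-h(x_0)|\le\varepsilon^2/\delta$, and hence
\[|g(c)-b\,h(x_0)|\le C\kappa(b\varepsilon)^{3/2}+b\,\varepsilon^2/\delta.\]
Since $\kappa$, $b$ and $1/\delta$ are bounded by fixed powers of $1/t$, the proposition holds for $A$ large enough.
\end{proof}

\section{Smoothness along curves}\label{sec:along}

We now prove that $\psi=\varphi^{-1}$ is as differentiable as we like near $0$. We begin away from the origin.

\begin{lemma}\label{lem:away}
For every $j\ge1$ there is $B$ such that $\psi$ is $C^j$ on $\{0<|X|<1/B\}$, and $|\psi^{(j)}(X)|\le|X|^{-B}$ there.
\end{lemma}

\begin{proof}
In this proof $t=|x_0|$ is small, and $C$ denotes constants that depend only on $f$ and $j$. Let $J=\varphi([x_0-t/4,x_0+t/4])$.

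First, we check that $|J|\ge t^C$. Take $h(x)=t^k\chi(2(x-x_0)/t)$, with $k$ large but fixed. By Corollary \ref{cor:control}, the transform $Th$ is $1$-Lipschitz, and it is supported in $J$. By Proposition \ref{prop:linear}, its value at $\varphi(x_0)$ is at least $t^{A+k}/2$. So $|J|\ge t^{A+k}/2$.

Put $m=6j$. For $0<\varepsilon\le t^N$, where $N$ is large and depends only on $f$ and $j$, let
\[H_1=T(\varepsilon\chi_{x_0}),\qquad H_2=T(\varepsilon x\chi_{x_0}).\]
Corollary \ref{cor:control} gives $\|H_i\|_m\le1$. Applying Proposition \ref{prop:linear} at every $x$ with $|x-x_0|\le t/4$, we get
\[|H_1(\varphi(x))-b(x)\varepsilon|\le t^{-C}\varepsilon^{3/2},\qquad|H_2(\varphi(x))-b(x)\varepsilon x|\le t^{-C}\varepsilon^{3/2}.\]
Therefore, on $J$, we have $H_1\ge t^C\varepsilon$ and $|H_i|\le t^{-C}\varepsilon$, and the quotient $R_\varepsilon=H_2/H_1$ satisfies
\begin{equation}\label{eq:approx}
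|R_\varepsilon-\psi|\le t^{-C}\varepsilon^{1/2}.
\end{equation}

Lemma \ref{lem:interp}, with $\lambda=\varepsilon^{1/m}\le|J|$, shows that $|H_i^{(l)}|\le t^{-C}\varepsilon^{1-l/m}$ on $J$ for $l\le m$. By the quotient rule,
\begin{equation}\label{eq:quot}
|R_\varepsilon^{(l)}|\le t^{-C}\varepsilon^{-l/m}\qquad\text{on $J$, for }l\le m.
\end{equation}
Thus $R_\varepsilon-R_{\varepsilon/2}$ is bounded by $t^{-C}\varepsilon^{1/2}$, and its $m$-th derivative by $t^{-C}\varepsilon^{-1}$. Lemma \ref{lem:interp}, now with $\lambda=\varepsilon^{3/(2m)}$, yields
\[\|R_\varepsilon-R_{\varepsilon/2}\|_j\le t^{-C}\varepsilon^{\frac12-\frac{3j}{2m}}=t^{-C}\varepsilon^{1/4}\qquad\text{on }J.\]
Hence the functions $R_\varepsilon$, for $\varepsilon=2^{-i}t^N$ with $i\ge 0$, converge in $C^j(J)$. By \eqref{eq:approx} the limit is $\psi$, and by \eqref{eq:quot} for $i=0$ its $C^j$ norm is at most a fixed power of $1/t$. We conclude by Lemma \ref{lem:poly}.
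\end{proof}

\begin{lemma}\label{lem:expansion}
For every $M$ there is a function $R$, smooth near $0$, such that $\psi(X)-R(X)=O(|X|^M)$ as $X\to0$.
\end{lemma}

\begin{proof}
Let $N$ be a large integer. The images of the curves $y=x^N$ and $y=x^{N+1}$ are smooth, and by Lemma \ref{lem:horn} they are tangent to the axis at the origin. So, near the origin, they are graphs of smooth functions $H_1$ and $H_2$.

Let $t=|x|$ be small, and let $X=\varphi(x)$. Proposition \ref{prop:linear}, with $\varepsilon$ a constant multiple of $t^{N-1}$, gives
\[H_1(X)=b(x)x^N+O(t^{e}),\qquad H_2(X)=b(x)x^{N+1}+O(t^{e}),\]
where $e=\frac32(N-1)-A$. If $N>4A+3$, it follows that
\[|H_1(X)|\ge\tfrac12\,t^{N+A}\qquad\text{and}\qquad\frac{H_2(X)}{H_1(X)}=x+O\bigl(t^{(N-3)/2-2A}\bigr).\]
By the first estimate and Lemma \ref{lem:poly}, the function $H_1$ vanishes only to finite order at $0$. By the second, $R=H_2/H_1$ is bounded near $0$. Hence $R$ extends smoothly across $0$. Since $t\le|X|^{1/K}$, and $A$ and $K$ do not depend on $N$, the lemma follows by taking $N$ large.
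\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)$]
Fix $j\ge1$. Take $B$ from Lemma \ref{lem:away} for the order $j+1$, and take $R$ from Lemma \ref{lem:expansion} with $M>j(B+1)$. Put $w=\psi-R$. For small $X\neq0$, apply Lemma \ref{lem:interp} on the interval between $X$ and $2X$, with $\lambda=|X|^{B+1}$. For $l\le j$ we obtain
\[|w^{(l)}(X)|\le C\bigl(\lambda^{-l}|X|^M+\lambda^{j+1-l}|X|^{-B}\bigr),\]
which tends to $0$ with $X$. So $w$, and hence $\psi$, is $C^j$ in a neighbourhood of $0$.

Exchanging the roles of $f$ and $f^{-1}$, the same holds for $\varphi$. Since both $j$ and the base point are arbitrary, $f$ restricts to a diffeomorphism from the given curve onto its image. The same is true of $f^{-1}$, by symmetry.
\end{proof}

\section{Singular sets and automorphisms}\label{sec:singular}

In this section we prove the remaining statements. The following lemma will be applied to the components of $f$ and $f^{-1}$.

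\begin{lemma}\label{lem:hornsmooth}
Let $u$ be continuous near the origin, and suppose that $x\mapsto u(x,h(x))$ is smooth for every smooth $h$. For every $m$ there is $B$ such that $u$ is $C^m$ on
\[\{(x,y):\ 0<|x|<1/B,\ |y|<|x|^B\},\]
and its partial derivatives of order at most $m$ are bounded there by $|x|^{-B}$.
\end{lemma}

\begin{proof}
We claim that there is $N$ with the following property: if $t=|x_0|\le1/N$, and $h$ is supported in $I(x_0)$ with $\|h\|_N\le t^N$, then $x\mapsto u(x,h(x))$ has $\|\cdot\|_{m+1}\le N$ on $I(x_0)$. Otherwise, we add up counterexamples as in Lemma \ref{lem:hump}. This produces a smooth $h$ for which some derivative of $u(x,h(x))$ is unbounded near $0$, a contradiction.

Put $\delta=t^{2N+1}$. For small $t$, the claim applies to $\chi_{x_0}\ell$ whenever $\ell$ is affine with $|\ell(x_0)|\le2\delta$ and $|\ell'|\le\delta$. Now use Lemma \ref{lem:lines} on the rectangle $\{|x-x_0|<t/4,\ |y|<\delta\}$.
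\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
We have $(2)\Rightarrow(1)$, since an immersion that is a homeomorphism onto its image is a smooth embedding. Setting $z=0$ shows that $(3)\Rightarrow(2)$.

To prove $(2)\Rightarrow(3)$, let $u$ be a component of $f$ or $f^{-1}$, in a chart in which the curve is the axis. Take $B$ from Lemma \ref{lem:hornsmooth} for the order $m+1$, and an integer $N\ge B+m+1$. For $|z|<1$ and small $x$, put
\[v(x,z)=u(x,x^Nz)-u(x,0).\]
For $x\neq0$ we have $\partial_zv=x^N(\partial_yu)(x,x^Nz)$, and all derivatives of this function of order at most $m$ are $O(|x|^{N-m-B})$. Since $v(x,0)=0$, the same bound holds for the derivatives of $v$ of order at most $m$. They therefore tend to zero uniformly as $x\to0$, and $v$ is $C^m$ across $\{x=0\}$.

As $u(x,0)$ is smooth, $u(x,x^Nz)$ is $C^m$ near $(0,0)$. The condition on the $x$-derivative holds because the restriction to the curve is an immersion.
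\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Let $C$ be a smooth curve and $p\in C$. By Theorem \ref{thm:main} and Lemma \ref{lem:hornsmooth}, the map $f$ is $C^m$ near every point $z\in C\setminus\{p\}$ that is close enough to $p$. Arguing with the curve $f(C)$, we may assume that $f^{-1}$ is $C^m$ near $f(z)$ as well. So $\Sigma_m(f)\cap C$ does not accumulate at $p$, which proves the first assertion. In a chart, $\Sigma_m(f)$ thus meets every horizontal line in a countable set. It has measure zero by Fubini's theorem and, being closed, it is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
For $n\ge1$, let $\rho_n(x,y)=x^{n+3}/(x^2+y^2)$. This function is smooth away from the origin and satisfies $\rho_n(sv)=s^{n+1}\rho_n(v)$, so it is $C^n$. It is not $C^{n+1}$ near the origin, since it is not a polynomial.

Let $p_1,p_2,\ldots$ be distinct points that are dense in the open unit disk. Let $u_n$ be the product of $\rho_n(\,\cdot-p_n)$ with a smooth cut-off function that is supported in the disk and equal to $1$ near $p_n$. Choose $\eta_n>0$ such that $\eta_nu_n$ has $C^n$ norm at most $2^{-n-1}$, and put
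\[f(x,y)=\Bigl(x,\ y+\sum_n\eta_nu_n(x,y)\Bigr).\]
Then $f$ is a $C^1$ diffeomorphism supported in the closed disk. For every $m$, it is a $C^m$ diffeomorphism away from $p_1,\ldots,p_{m-1}$. Near $p_n$, and for every $m>n$, we may write
\[f=F+\eta_n\bigl(0,\rho_n(\,\cdot-p_n)\bigr),\]
where $F$ is $C^m$ and $DF(p_n)=Df(p_n)$ is invertible. Taking $m=n+1$ shows that $f$ is not smooth near any $p_n$.

It remains to check condition (2) of Theorem \ref{thm:main} for curves through $p_n$. Translate $p_n$ and $f(p_n)$ to the origin, and let $m>n$. The map
\[\Phi(s,v)=\frac{f(sv)}s=\int_0^1DF(\tau sv)\,v\,d\tau+\eta_ns^n\bigl(0,\rho_n(v)\bigr)\]
is $C^{m-1}$ near $\{0\}\times(\R^2\setminus\{0\})$, and $\Phi(0,v)=DF(0)v$. A smooth curve through the origin has a parametrisation $s\mapsto s\,v(s)$, with $v$ smooth and $v(0)\ne0$. Its image under $f$ is $s\,\Phi(s,v(s))$. Its image under $f^{-1}$ is $s\,w(s)$, where $w$ is the solution of $\Phi(s,w(s))=v(s)$ given by the implicit function theorem. Both are $C^{m-1}$ near $0$, with non-zero velocity. As $m$ is arbitrary, we are done.
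\end{proof}

\subsection{Consequences} We now turn to $\Cf(S)$. We will use the following result.

\begin{theorem}[\cite{Booth1}]\label{thm:booth}
Let $S$ be a closed orientable surface of genus at least two. Every automorphism of $\Cf(S)$ is induced by a unique homeomorphism of $S$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Near any of its points, a smooth curve coincides with an essential smooth simple closed curve. So a homeomorphism induces an automorphism of $\Cf(S)$ if and only if it satisfies condition (1) of Theorem \ref{thm:main}. Part (1) thus follows from Theorems \ref{thm:main} and \ref{thm:booth}.

For part (2), it is clear that diffeomorphisms act by homeomorphisms on the vertex set. Conversely, suppose that $f$ does so. Fix $p\in S$, a vertex $C$ through $p$, and an integer $n\ge4$. In tubular coordinates around $C$ and $f(C)$, nearby vertices are graphs, and $f$ induces a homeomorphism $h\mapsto Th$ between neighbourhoods of $0$ in $C^\infty(S^1)$. In particular, $\|Th\|_n\le1$ for $h$ in some neighbourhood of $0$, and likewise for $T^{-1}$. Below, ``bounded'' means bounded in terms of $f$, $C$, $p$ and $n$ only.

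Let $z=(x_0,y_0)$ be close to $p$, with $z\notin\Sigma_{n+1}(f)$. Let $\ell$ be an affine function through $z$ with small slope, multiplied by a fixed cut-off function that equals $1$ near $p$. Write
\[f(x,\ell(x))=\bigl(\varphi(x),T\ell(\varphi(x))\bigr),\qquad\psi=\varphi^{-1},\qquad X_0=\varphi(x_0).\]
For $i=2,3$, let $k_i$ be $(x-x_0)^i$ times the same cut-off function.

The $n$-jet of $T(\ell+\varepsilon k_i)$ at $X_0$ is bounded for $\varepsilon$ in a fixed interval around $0$. It is also a polynomial in $\varepsilon$ of bounded degree. Indeed, it is obtained by composing and inverting jets whose coefficients are polynomials in $\varepsilon$, and the linear part of the jet being inverted is non-zero and independent of $\varepsilon$. Consequently, its derivative at $\varepsilon=0$ is bounded. By the chain rule, this derivative is the $n$-jet at $X_0$ of
\begin{equation}\label{eq:jets}
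b(X)\,(\psi(X)-x_0)^i,\qquad\text{where}\quad b(\varphi(x))=\frac{\det Df(x,\ell(x))}{\varphi'(x)}.
\end{equation}
Looking at the leading terms, $b\,(\psi')^2$ and $b\,(\psi')^3$ are bounded at $X_0$. The same argument for $f^{-1}$, based at the curve $T\ell$, bounds their reciprocals. Thus $|\psi'(X_0)|$ is bounded above and away from zero.

Dividing the two Taylor expansions in \eqref{eq:jets}, we find that the $(n-2)$-jet of $\psi$ at $X_0$ is bounded. Hence so are the $(n-2)$-jets of $\varphi$ and of $x\mapsto f(x,\ell(x))$ at $x_0$. By Theorems \ref{thm:main} and \ref{thm:singular}, the map $f$ is smooth along every line, and $\Sigma_{n+1}(f)$ meets the line in a discrete set. So these bounds persist at the points of $\Sigma_{n+1}(f)$. Lemma \ref{lem:lines} now shows that $f$ is $C^{n-3}$ near $p$.

Since $n$ and $p$ are arbitrary, $f$ is smooth. By symmetry, so is $f^{-1}$.
\end{proof}

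Theorem \ref{thm:singular} also has the following rigidity consequence.

\begin{corollary}
Suppose $f:S\to S'$ preserves smooth curves. Then $f$ and $f^{-1}$ preserve sets of measure zero. Moreover, if there is a subgroup $G<\Diff(S)$ all of whose orbits are dense, and such that $fGf^{-1}<\Diff(S')$, then $f$ is a diffeomorphism.
\end{corollary}

\begin{proof}
The sets $\Sigma_1(f)$ and $f(\Sigma_1(f))=\Sigma_1(f^{-1})$ have measure zero, and $f$ is a $C^1$ diffeomorphism between their complements. In the second situation, each $\Sigma_m(f)$ is closed, nowhere dense and $G$-invariant, and hence is empty.
\end{proof}

Our arguments lose derivatives, and they rely on the fact that curves separate locally. We therefore ask:

\begin{question}
Let $2\le k<\infty$. If a homeomorphism of a surface and its inverse take $C^k$ curves to $C^k$ curves, is it a $C^k$ diffeomorphism on a dense open set?
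\end{question}

\begin{question}
Does the equivalence of (1) and (2) in Theorem \ref{thm:main} hold for curves in manifolds of dimension at least three?
\end{question}

\end{document}
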